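\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ve}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\La}{\Delta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Domain of attraction of singular self-similar solutions]{The exact domain of attraction of singular self-similar solutions of the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative solutions of $u_t=\Delta u^m$ in $(\mathbb R^n\setminus\{0\})\times(0,\infty)$, where $n\ge3$ and $0<m<\frac{n-2}{n}$. For every $\gamma\ne\frac2{1-m}$ we give necessary and sufficient conditions on the initial value $u_0$ for the rescaled solution
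$$
t^{\beta\gamma}u(t^\beta y,t),\qquad \beta=\frac1{2-\gamma(1-m)},
$$
to converge as $t\to\infty$. No pointwise bound, symmetry or growth condition is assumed. Convergence in $L^1_{\rm loc}$ holds if and only if the dilations $t^{\beta\gamma}u_0(t^\beta\cdot)$ converge locally in $L^1+W^{-2,1/m}$. Locally uniform convergence to a nonzero profile holds if and only if the dilations have a nonzero weak limit and satisfy a uniform trace inequality. Weak convergence alone is not sufficient, but it is sufficient for radial data and, when $\gamma>\frac2{1-m}$, for data which are $O(|x|^{-\gamma})$ at the origin. The possible limits are the self-similar profiles of homogeneous, not necessarily radial, initial values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to decide which nonnegative solutions of the fast diffusion equation
\begin{equation}\label{fde}
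u_t=\La u^m\quad\mbox{in }\Omega\times(0,\infty),\qquad \Omega:=\R^n\setminus\{0\},
\end{equation}
become self-similar as $t\to\infty$. Throughout the paper $n\ge3$ and $0<m<\frac{n-2}n$. This subcritical range contains the exponent $m=\frac{n-2}{n+2}$ of the conformally flat Yamabe flow. In this range integrable data need not produce bounded solutions, and point singularities may persist for all time \cite{BF,V,VW}. We set
$$
p:=\frac1{1-m},\qquad q:=\frac1m,\qquad\mbox{so that}\quad \frac1p+\frac1q=1,\quad 1<p<\frac n2 .
$$
For a real number $\gamma\neq\frac2{1-m}$ and a solution $u$ with initial value $u_0$, let
\begin{equation}\label{resc}
\beta:=\frac1{2-\gamma(1-m)},\qquad\alpha:=\beta\gamma,\qquad
\tilde u(y,\tau):=t^\alpha u(t^\beta y,t),\quad \tau=\log t .
\end{equation}

For $\frac2{1-m}<\gamma<\frac{n-2}m$ and $A>0$, K.M.~Hui and Soojung Kim \cite[Theorem 1.1]{HK} constructed a positive radial solution $f_A$ of
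\begin{equation}\label{profile}
\La f^m+\alpha f+\beta y\cdot\nabla f=0\quad\mbox{in }\Omega
\end{equation}
such that
\begin{equation}\label{fA}
\lim_{|y|\to0}|y|^\gamma f_A(y)=A,\qquad \lim_{|y|\to\infty}|y|^{\frac{n-2}m}f_A(y)\in(0,\infty).
\end{equation}
Their main theorem concerns the case $\gamma<n$. It states that $\tilde u(\cdot,\tau)\to f_A$ locally uniformly in $\Omega$ and in $L^1(|y|^{\gamma-n}dy)$ as $\tau\to\infty$, provided that
\begin{equation}\label{old}
A_1|x|^{-\gamma}\le u_0\le A_2|x|^{-\gamma},\qquad \int_{\R^n}\big|u_0-A|x|^{-\gamma}\big|\,|x|^{-\mu}dx<\infty
\end{equation}
for some $0<A_1\le A\le A_2$ and $n-\gamma<\mu<n-2-m\gamma$. Hui and Jongmyeong Kim \cite{HJK} treated $n\le\gamma<\frac{n-2}m$ under the same two-sided bound, with a weight comparable to $(1+|x|)^{-\mu}$, $0<\mu<n-2$, in the integral condition. The corresponding problem for eternal self-similar solutions was studied by Hui and J.~Park \cite{HuP} and by S.Y.~Hsu \cite{Hs2}, who needs only an upper bound together with a weighted integral condition. For $0<\gamma<\frac2{1-m}$ see \cite{Hs1}. All of these are sufficient conditions. For instance, \eqref{old} excludes data equal to $A|x|^{-\gamma}(1+1/|\log|x||)$ near the origin.

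We will obtain conditions which are both necessary and sufficient, for every $\gamma\ne\frac2{1-m}$. They are expressed through the dilations
$$
u_0^\tau(x):=\ld^\gamma u_0(\ld x),\qquad \ld=e^{\beta\tau}.
$$
If $\gamma>\frac2{1-m}$, then $\ld\to0$ as $\tau\to\infty$, and only the behavior of $u_0$ at the origin will matter. If $\gamma<\frac 2{1-m}$, only its behavior at infinity will matter.

Let $\cA_R=\{1/R<|x|<R\}$ for $R>1$. For a distribution $\nu$ on $\Omega$ put
\begin{equation}\label{norm}
\|\nu\|_{*,R}:=\inf\left\{\|F\|_{L^1(\cA_R)}+\|G\|_{L^{q}(\cA_R)}:\ \nu=F+\La G\ \mbox{ in }\cD'(\cA_R)\right\}.
\end{equation}
Let $\cX$ be the set of nonnegative Radon measures on $\Omega$ for which all these seminorms are finite, with the topology that they define. This is the local topology of $L^1+W^{-2,1/m}$. Every $0\le u_0\in L^1_{\rm loc}(\Omega)$ belongs to $\cX$. Since
\begin{equation}\label{dual}
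|\langle\nu,\phi\rangle|\le\|\nu\|_{*,R}\,\max(\|\phi\|_\infty,\|\La\phi\|_p)\quad\forall\phi\in C_0^\infty(\cA_R),
\end{equation}
convergence in $\cX$ lies between convergence in $L^1_{\rm loc}(\Omega)$ and weak convergence. Our first result says that this is precisely the topology in which \eqref{fde} is well posed. The notions of solution and weight are defined at the end of this section.

\begin{thm}[Well-posedness]\label{thm-wp}
Every solution of \eqref{fde} has an initial value $u_0\in\cX$, and every $u_0\in\cX$ is the initial value of exactly one solution $u$. The space $\cX$ is complete, and $u_0\mapsto u$ is a homeomorphism from $\cX$ onto the set of solutions with the topology of $C((0,\infty);L^1_{\rm loc}(\Omega))$. If $u_0\in L^1_{\rm loc}(\Omega)$, then $u(t)\to u_0$ in $L^1_{\rm loc}(\Omega)$ as $t\to0$. Moreover any two solutions satisfy
\begin{equation}\label{contr}
\int_\Omega(u-v)_+(x,t)\,\Phi\,dx\le\int_\Omega\Phi\,d(u_0-v_0)_+\quad\forall t>0
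\end{equation}
for every weight $\Phi$, in particular for $\Phi=|x|^{-\mu}$ with $0\le\mu\le n-2$.
\end{thm}

We call $U_0\in\cX$ \emph{homogeneous} if $U_0^\tau=U_0$ for all $\tau$. Examples are $a(x/|x|)|x|^{-\gamma}$ with $0\le a\in L^1(S^{n-1})$. By uniqueness the corresponding solution has the form $t^{-\alpha}f(t^{-\beta}x)$, where $f$ solves \eqref{profile} in $\cD'(\Omega)$. We call $f$ the \emph{profile} of $U_0$. It determines $U_0$. We denote the profile of $A|x|^{-\gamma}$ by $f_A$. Again by uniqueness, this is the function in \eqref{fA} when $\frac2{1-m}<\gamma<\frac{n-2}m$.

The next two theorems are the main results.

\begin{thm}[Convergence in $L^1_{\rm loc}$]\label{thm-L1}
Let $\gamma\ne\frac2{1-m}$ and let $u$ be any solution of \eqref{fde}. Then $\tilde u(\cdot,\tau)$ converges in $L^1_{\rm loc}(\Omega)$ as $\tau\to\infty$ if and only if $u_0^\tau$ converges in $\cX$. In this case the limit $U_0$ of $u_0^\tau$ is homogeneous, and the limit of $\tilde u(\cdot,\tau)$ is the profile of $U_0$. In particular
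$$
\tilde u(\cdot,\tau)\to f_A\ \mbox{ in }L^1_{\rm loc}(\Omega)\quad\Longleftrightarrow\quad
\big\|u_0^\tau-A|x|^{-\gamma}\big\|_{*,R}\to0\quad\forall R>1.
$$
\end{thm}

\begin{thm}[Uniform convergence]\label{thm-unif}
Let $\gamma\ne\frac2{1-m}$ and let $u$ be any solution of \eqref{fde}. The following are equivalent.
\begin{enumerate}[(i)]
\item As $\tau\to\infty$, $\tilde u(\cdot,\tau)$ converges in $L^\infty_{\rm loc}(\Omega)$ to a continuous function $f\not\equiv0$.
\item As $\tau\to\infty$, $u_0^\tau$ converges weakly to a measure $U_0\ne0$, and for all $R>1$ and $\ve>0$ there are constants $K$ and $\tau_0$ such that
\begin{equation}\label{trace}
\int|\phi|^p\,du_0^\tau\le\ve\int|\La\phi|^p\,dx+K\int|\phi|^p\,dx\quad\forall\phi\in C_0^\infty(\cA_R),\ \tau\ge\tau_0 .
\end{equation}
\end{enumerate}
In this case $U_0$ is a homogeneous element of $\cX$, $f$ is its profile, $f$ is smooth and positive, and $\tilde u(\cdot,\tau)\to f$ in $C^k(\overline{\cA_R})$ for all $k$ and $R$.
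\end{thm}

Condition \eqref{trace} is often easy to verify. We state the consequences for the singular profiles $f_A$.

\begin{cor}\label{cor-weak}
Let $\gamma>\frac2{1-m}$, $A>0$ and $0\le u_0\in L^1_{\rm loc}(\Omega)$. Suppose that $u_0$ is radially symmetric, or that
\begin{equation}\label{Ls}
\limsup_{\ld\to0}\ \ld^{\gamma s-n}\int_{\ld<|x|<2\ld}u_0^s\,dx<\infty\quad\mbox{for some }s>\frac{n(1-m)}2 .
\end{equation}
Then $\tilde u(\cdot,\tau)\to f_A$ locally uniformly in $\Omega$ if and only if $\ld^\gamma u_0(\ld x)\to A|x|^{-\gamma}$ weakly as $\ld\to0$. In particular the single hypothesis $\lim_{x\to0}|x|^\gamma u_0(x)=A$ implies this convergence.
\end{cor}

Thus $A|x|^{-\gamma}(1+\sin|x|^{-1})$ is attracted by $f_A$, while for $|x|^{-\gamma}(2+\sin\log|x|)$ the rescaled solution has no limit. The next corollary contains the convergence theorems of both \cite{HK} and \cite{HJK}, including their weighted conclusions, as the case $\mu=\max(0,n-\gamma)$.

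\begin{cor}\label{cor-weight}
Let $\frac2{1-m}<\gamma<\frac{n-2}m$, $\max(0,n-\gamma)\le\mu<n-2$ and $A,A_2>0$. If
$$
0\le u_0\le A_2|x|^{-\gamma}\quad\mbox{and}\quad\int_{B_1}\big|u_0-A|x|^{-\gamma}\big|\,|x|^{-\mu}dx<\infty,
$$
then $\tilde u(\cdot,\tau)\to f_A$ locally uniformly in $\Omega$ and in $L^1(\R^n;|y|^{-\mu}dy)$.
\end{cor}

One might expect weak convergence of the dilations to be the right criterion in general. This is false, and the criteria of Theorems \ref{thm-L1} and \ref{thm-unif} also differ from each other.

\begin{prop}\label{prop-ex}
Let $\gamma>\frac2{1-m}$ and $A>0$. Each of the following occurs for some $u_0\in C^\infty(\Omega)$ with $u_0\ge\frac A2|x|^{-\gamma}$.
\begin{enumerate}[(a)]
\item $u_0^\tau\to A|x|^{-\gamma}$ weakly, but $\tilde u(\cdot,\tau)$ has no limit in $L^1_{\rm loc}(\Omega)$.
\item $u_0-A|x|^{-\gamma}\in L^1(|x|^{-\mu}dx)$ for every $\mu\in\R$, and $\tilde u(\cdot,\tau)\to f_A$ in $L^1_{\rm loc}(\Omega)$ but not locally uniformly.
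\end{enumerate}
\end{prop}

Let us indicate what is taken from earlier work. The reduction of large time behavior to continuity of the flow along dilations of the data is classical, see \cite{VZ}. Our local $L^1$ estimates are those of M.A.~Herrero and M.~Pierre \cite{HP}. With their method J.~Takahashi and H.~Yamamoto \cite{TY} proved uniqueness in $\Omega$, without growth conditions, for classical solutions which are continuous up to $t=0$. Existence in $\R^n$ for measures which do not charge sets of zero $W^{2,p}$ capacity is due to Pierre \cite{P}, and the connection of these measures with $L^1+W^{-2,q}$ goes back to P.~Baras and Pierre \cite{BaP}. We do not use these two results. Lemma \ref{lem-MV} is a theorem of V.G.~Maz'ya and I.E.~Verbitsky \cite{MV}. The exponent in \eqref{Ls} is the one in the local smoothing effect, see \cite{BV}, and Proposition \ref{prop-ex}(a) is a parabolic relative of the reduced limits of \cite{MP}. The new ingredients are a dissipation estimate for the time integral of $u^m-v^m$ (Lemma \ref{lem-key}) and a criterion for local boundedness which comes from the extinction of a localized part of the data (Lemma \ref{lem-ext} and Proposition \ref{prop-bdd}).

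The following definitions and notation will be used.
\begin{itemize}
\item A \emph{classical solution} is a positive smooth function on $\Omega\times(0,\infty)$ which satisfies \eqref{fde}. Let $\cY=C((0,\infty);L^1_{\rm loc}(\Omega))$, with uniform convergence on compact time intervals. As we allow unbounded data, a \emph{solution} means an element of the closure in $\cY$ of the set of classical solutions. This class contains the solutions considered in \cite{HK} and all nonnegative strong solutions (Remark \ref{rmk-strong}). We write $u(t)=u(\cdot,t)$.
\item Measures on $\Omega$ converge \emph{weakly} if their integrals against every continuous function with compact support in $\Omega$ converge. The \emph{initial value} of $u$ is the weak limit of $u(t)$ as $t\to0$. Dilations of measures are defined by $\int\phi\,du_0^\tau=\ld^{\gamma-n}\int\phi(x/\ld)\,du_0$.
\item A \emph{weight} is a smooth positive superharmonic function $\Phi$ on $\Omega$ such that $|x||\nabla\Phi|/\Phi$ is bounded.
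\item $B_r(x)$ is an open ball and $B_r=B_r(0)$. We fix $\zeta\in C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. For $R>1$ we fix $\eta_R\in C_0^\infty(\cA_{2R})$ with $0\le\eta_R\le1$, $\eta_R=1$ on $\cA_R$, and $|\nabla^j\eta_R|\le C|x|^{-j}$ for $j=1,2$, where $C$ is independent of $R$.
\item $I\nu=(-\La)^{-1}\nu$ is the Newtonian potential in $\R^n$. Thus $I\nu(x)=c_n\int_0^\infty\nu(B_s(x))s^{1-n}ds$ for $\nu\ge0$.
\end{itemize}

Section \ref{sec-local} collects the local estimates. Theorem \ref{thm-wp} is proved in section \ref{sec-dep}, and the boundedness criterion in section \ref{sec-bdd}. The results on large time behavior are proved in section \ref{sec-asym}.

\section{Local estimates and initial values}\label{sec-local}

We will use Kato's inequality \cite{K} in the following form. If $Z$ and $\La Z$ are locally integrable in an open set, then
\begin{equation}\label{kato}
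\La Z_+\ge\chi_{\{Z\ge0\}}\La Z
\end{equation}
there in the sense of distributions. This follows by applying the usual form to $Z+\ve$ and letting $\ve\downarrow0$. For $0\le\psi\in C_0^2(\Omega)$ let
$$
\Theta(\psi):=\big\|(\La\psi)_+\,\psi^{-m}\big\|_{L^p(\{\psi>0\})}.
$$

\begin{lemma}[cf. \cite{HP}]\label{lem-HP}
Let $u,v$ be solutions, $0<s<t$, $0\le\psi\in C_0^2(\Omega)$ and $\phi\in C_0^\infty(\Omega)$. Then
\begin{align}
\Big(\int(u-v)_+(t)\,\psi\Big)^{1-m}&\le\Big(\int(u-v)_+(s)\,\psi\Big)^{1-m}+(t-s)\,\Theta(\psi),\label{HP}\\
\Big(\int u(s)|\phi|^p\Big)^{1-m}&\le\Big(\int u(t)|\phi|^p\Big)^{1-m}+(t-s)\,\|\La\phi\|_p.\label{back}
\end{align}
\end{lemma}

\begin{proof}
Both inequalities are preserved under limits in $\cY$, so we may assume that $u$ and $v$ are classical. By \eqref{kato}, the inequality $(u^m-v^m)_+\le(u-v)_+^m$ and H\"older's inequality,
$$
\frac d{dt}\int(u-v)_+\psi\le\int(u-v)_+^m(\La\psi)_+\le\Theta(\psi)\Big(\int(u-v)_+\psi\Big)^m .
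$$
This gives \eqref{HP}. Next, the test function $\psi_\ve=(\phi^2+\ve^2)^{p/2}-\ve^p$ is a convex function of $\phi$, so $\La\psi_\ve\ge-p(\phi^2+\ve^2)^{(p-1)/2}|\La\phi|$. Letting $\ve\to0$ in $\int u_t\psi_\ve=\int u^m\La\psi_\ve$ and using $p-1=mp$, we get
$$
\frac d{dt}\int u|\phi|^p\ge-p\int\big(u|\phi|^p\big)^m|\La\phi|\ge-p\,\|\La\phi\|_p\Big(\int u|\phi|^p\Big)^m .
$$
This gives \eqref{back}.
\end{proof}

If $\Phi_1,\Phi_2$ are weights, then so is $(\Phi_1^{-1}+\Phi_2^{-1})^{-1}$, because $ab/(a+b)$ is concave, increasing and homogeneous of degree one for $a,b>0$. In particular $\Phi_0:=(1+|x|^{n-2})^{-1}$ is a weight. For any weight $\Phi$,
$$
\La(\Phi\eta_R^{2p})\le C|x|^{-2}\,\Phi\,\eta_R^{2p-2}\,\chi_{\cA_{2R}\setminus\cA_R},
$$
and $2p-2=2pm$. Hence $\Theta(\Phi\eta_R^{2p})^p\le C\int_{\cA_{2R}\setminus\cA_R}|x|^{-2p}\Phi\,dx<\infty$. Since $1<p<n/2$, it follows that
\begin{equation}\label{theta}
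\Theta(\Phi\eta_R^{2p})^p\le C\big(R^{2p-n}+R^{2-2p}\big)\to0\ \mbox{ as }R\to\infty,\quad\mbox{if }\sup_\Omega\Phi/\Phi_0<\infty .
\end{equation}
We put $\psi_R:=\Phi_0\eta_R^{2p}$. The next lemma is the estimate of Ph.~B\'enilan and M.G.~Crandall \cite{BC}, which thanks to \eqref{theta} requires no growth condition.

\begin{lemma}\label{lem-BC}
Let $u$ be a solution. Then $t^{-p}u(t)$ is nonincreasing in $t$, and $\La u^m(t)\le p\,u(t)/t$ in $\cD'(\Omega)$ for every $t>0$. Moreover
\begin{equation}\label{BC}
\int_s^tu^m(\sigma)\,d\sigma\ge\frac{t-s}p\,u^m(t)\quad\mbox{a.e. in }\Omega,\quad\forall\,0\le s<t.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be classical, $s>0$ and $\theta>1$. Then $v(x,t)=\theta u(x,s+\theta^{m-1}(t-s))$ is a classical solution and $v(s)\ge u(s)$. By \eqref{HP} with $\psi=\psi_R$ and \eqref{theta}, $v(t)\ge u(t)$ for $t>s$. Differentiating at $\theta=1$ and letting $s\to0$ gives $u_t\le pu/t$. The first two assertions follow, and they pass to limits in $\cY$. For $s<\sigma<t$ we then have
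$$
u^m(\sigma)\ge\Big(\frac\sigma t\Big)^{p-1}u^m(t)\ge\Big(\frac{\sigma-s}{t-s}\Big)^{p-1}u^m(t),
$$
and integration yields \eqref{BC}.
\end{proof}

From now on we use the representative of $u$ given by $t^{-p}u(x,t)=\sup\{\sigma^{-p}u(x,\sigma):\sigma>t,\ \sigma\in\mathbb Q\}$. It agrees with $u(t)$ a.e. for every $t$, and $t^{-p}u(x,t)$ is nonincreasing in $t$ for every $x$.

\begin{lemma}\label{lem-trace}
Every solution $u$ has an initial value $u_0\in\cX$, and
\begin{equation}\label{pot}
u(t)=u_0+\La\int_0^tu^m(\sigma)\,d\sigma\quad\mbox{in }\cD'(\Omega),\quad\forall t>0.
\end{equation}
Inequality \eqref{back} holds also for $s=0$. For $R>1$ and $T>0$ there is $C=C(n,m,R,T)$ such that
\begin{equation}\label{mass}
\sup_{0<t\le T}\int_{\cA_R}u(t)\le C\big(1+u_0(\cA_{2R})\big),\qquad u_0(\cA_R)\le C\Big(1+\int_{\cA_{2R}}u(1)\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{back} with $\phi=\eta_R$, $u(s)$ is bounded in $L^1_{\rm loc}(\Omega)$ for $0<s\le1$. Equivalently, $u^m(s)$ is bounded in $L^q_{\rm loc}(\Omega)$. Hence we can let $s\to0$ in the identity $u(s)=u(t)-\La\int_s^tu^m$. This shows that $u(s)$ converges weakly to some $u_0\in\cX$ which satisfies \eqref{pot}. We can now let $s\to0$ in \eqref{back}, and the choice $\phi=\eta_R$, $t=1$ gives the second inequality in \eqref{mass}. The first follows from \eqref{HP} with $\psi=\eta_R^{2p}$, $s\to0$ and $v=0$. Note that $0$ is a solution, being a limit of positive constants.
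\end{proof}

\section{Dependence on the initial value}\label{sec-dep}

The estimate \eqref{HP} compares two solutions once they are close in $L^1_{\rm loc}$ at some time. The following lemma provides such a time when the initial values are close only in $\cX$. The point is that its constant does not depend on $\delta$.

\begin{lemma}[Dissipation estimate]\label{lem-key}
Let $R>1$, $M>0$ and $0<\delta<1$. Let $u,v$ be solutions such that
$$
\sup_{0<t\le1}\int_{\cA_{2R}}(u+v)(t)\le M\quad\mbox{and}\quad\|u_0-v_0\|_{*,2R}<\delta .
$$
Then
\begin{equation}\label{key}
\int_\delta^1\|u(t)-v(t)\|_{L^1(\cA_R)}^2\,\frac{dt}t\le C(n,m,R,M).
\end{equation}
\end{lemma}

\begin{proof}
All integrals and norms below are taken over $\cA_{2R}$, and $\eta=\eta_R$. Write $u_0-v_0=F+\La G$ with $\|F\|_1+\|G\|_q<\delta$, and let
$$
Z(t):=G+\int_0^t(u^m-v^m)\,d\sigma .
$$
By \eqref{pot}, $\La Z(t)=u(t)-v(t)-F\in L^1(\cA_{2R})$. For $\delta\le t\le1$ we have $\|F\|_1\le t$ and $\|Z(t)\|_q\le(1+M^m)t$. Hence by \eqref{kato},
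\begin{equation}\label{k1}
\int_{\{Z(t)\ge0\}}(u-v)(t)\,\eta\le\|F\|_1+\int Z_+(t)\,\La\eta\le Ct\quad\forall\,\delta\le t\le1 .
\end{equation}

For $a,b\ge0$ define $E(a,b)$ by
\begin{equation}\label{E}
a-b=q\,b^{1-m}(a^m-b^m)+E(a,b).
\end{equation}
The function $E$ is continuous and homogeneous of degree one. It is positive for $a\ne b$ by the strict convexity of $z\mapsto z^q$, and $E(a,1)\sim\frac{1-m}2(a-1)^2$ as $a\to1$. So there is $c=c(m)>0$ such that
\begin{equation}\label{Elow}
E(a,b)\ge c\,\frac{(a-b)^2}{a+b},
\end{equation}
where the quotient is taken to be $0$ if $a=b=0$.

For a.e. $x$ the function $Z_+(x,\cdot)$ is absolutely continuous, and $\partial_tZ_+=\chi_{\{Z\ge0\}}(u^m-v^m)$ for a.e. $t$. By Lemma \ref{lem-BC}, $v^{1-m}(x,t)/t$ is nonnegative and nonincreasing in $t$. The second mean value theorem therefore gives $\xi=\xi(x)\in[\delta,1]$ such that
$$
\int_\delta^1\frac{v^{1-m}}t\,\partial_tZ_+\,dt=\frac{v^{1-m}(\delta)}\delta\big(Z_+(\xi)-Z_+(\delta)\big)\ge-\frac{v^{1-m}(\delta)\,Z_+(\delta)}\delta .
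$$
Now insert \eqref{E} with $(a,b)=(u,v)$ into \eqref{k1}, divide by $t$ and integrate over $(\delta,1)$. Fubini's theorem applies since $v^{1-m}|u^m-v^m|\le u+v$. We obtain
\begin{align*}
\int_\delta^1\int_{\{Z(t)\ge0\}}E(u,v)\,\eta\,dx\,\frac{dt}t&\le C+\frac q\delta\int v^{1-m}(\delta)\,Z_+(\delta)\,dx\\
&\le C+q\,M^{1-m}(1+M^m).
\end{align*}
Exchanging $u$ and $v$ replaces $Z$ by $-Z$, and gives the same bound for $E(v,u)$ on $\{Z\le0\}$. Hence by \eqref{Elow},
$$
\int_\delta^1\int\frac{(u-v)^2}{u+v}\,\eta\,dx\,\frac{dt}t\le C .
$$
Since $\big(\int|u-v|\eta\big)^2\le M\int\frac{(u-v)^2}{u+v}\eta$, \eqref{key} follows.
\end{proof}

\begin{prop}\label{prop-stab}
Let $u_k,v_k$ be solutions whose initial values satisfy $\sup_k(u_{0,k}+v_{0,k})(\cA_R)<\infty$ for every $R>1$. Then $u_k-v_k\to0$ in $\cY$ if and only if $\|u_{0,k}-v_{0,k}\|_{*,R}\to0$ for every $R>1$.
\end{prop}

\begin{proof}
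By \eqref{mass}, $u_k(t)$ and $v_k(t)$ are bounded in $L^1_{\rm loc}(\Omega)$, uniformly in $k$ and $0<t\le1$. By \eqref{pot},
$$
\|u_{0,k}-v_{0,k}\|_{*,R}\le\|u_k(1)-v_k(1)\|_{L^1(\cA_R)}+\int_0^1\|u_k(t)-v_k(t)\|^m_{L^1(\cA_R)}\,dt .
$$
So the ``only if'' part follows by dominated convergence.

For the converse, fix $R>1$ and choose $\delta_k\to0$ with $\|u_{0,k}-v_{0,k}\|_{*,4R}<\delta_k$. By Lemma \ref{lem-key}, for large $k$ there is $t_k\in(\delta_k,\sqrt{\delta_k})$ such that
$$
\|u_k(t_k)-v_k(t_k)\|^2_{L^1(\cA_{2R})}\le\frac C{|\log\delta_k|}.
$$
Apply \eqref{HP} to $(u_k,v_k)$ and to $(v_k,u_k)$, with $s=t_k$ and $\psi=\psi_R$. For $1<R_0\le R$ and $0<T_1<T_2$ we get
$$
\limsup_{k\to\infty}\ \sup_{T_1\le t\le T_2}\int_{\cA_{R_0}}|u_k-v_k|(t)\,\Phi_0\,dx\le2\big(T_2\,\Theta(\psi_R)\big)^p .
$$
The right side tends to $0$ as $R\to\infty$ by \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wp}]
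Initial values exist by Lemma \ref{lem-trace}. Proposition \ref{prop-stab} for constant sequences gives uniqueness.

Suppose that $u_k$ are solutions whose initial values form a Cauchy sequence in $\cX$. By \eqref{dual} the masses $u_{0,k}(\cA_R)$ are bounded. Proposition \ref{prop-stab}, applied to arbitrary pairs of subsequences, shows that $\{u_k\}$ is a Cauchy sequence in $\cY$. Its limit $u$ is a solution, and by the same proposition $u_{0,k}$ converges in $\cX$ to the initial value of $u$.

Given $u_0\in\cX$, let
\begin{equation}\label{approx}
u_{0,k}:=(\eta_ku_0)*\rho_k+\frac1k,
\end{equation}
where $\rho_k$ is a standard mollifier supported in $B_{1/k}$. This function is smooth, positive, and constant outside a compact set. By \cite{LSU} it is the initial value of a positive solution $u_k\in C^\infty(\R^n\times[0,\infty))$. If $u_0=F+\La G$ in $\cA_{2R}$ with $F\in L^1$ and $G\in L^q$, then for large $k$,
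$$
u_{0,k}-u_0=\Big(F*\rho_k-F+\frac1k\Big)+\La(G*\rho_k-G)\quad\mbox{in }\cA_R .
$$
Hence $u_{0,k}\to u_0$ in $\cX$. By the preceding paragraph $u_k$ converges to a solution with initial value $u_0$. That paragraph now also shows that $\cX$ is complete and that $u_0\mapsto u$ is continuous. The inverse map is continuous by \eqref{mass} and Proposition \ref{prop-stab}.

Approximate both $u_0$ and $v_0$ as in \eqref{approx}. Then $(u_{0,k}-v_{0,k})_+\le(\eta_k(u_0-v_0)_+)*\rho_k$, and \eqref{HP} holds for $u_k,v_k$ with $s=0$. Letting $k\to\infty$,
\begin{equation}\label{HP0}
\Big(\int(u-v)_+(t)\,\psi\Big)^{1-m}\le\Big(\int\psi\,d(u_0-v_0)_+\Big)^{1-m}+t\,\Theta(\psi).
\end{equation}
For a weight $\Phi$ take $\psi=\big(\Phi^{-1}+(j\Phi_0)^{-1}\big)^{-1}\eta_R^{2p}$. Letting $R\to\infty$ by means of \eqref{theta}, and then $j\to\infty$, we get \eqref{contr}.

Finally let $u_0\in L^1_{\rm loc}(\Omega)$. By \eqref{HP0} for the pairs $(u,u_k)$ and $(u_k,u)$,
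$$
\limsup_{t\to0}\int|u(t)-u_0|\,\psi_R\le2\int|u_{0,k}-u_0|\,\psi_R,
$$
and the right side tends to $0$ as $k\to\infty$.
\end{proof}

\begin{remark}\label{rmk-strong}
Let $0\le u\in\cY$ satisfy \eqref{fde} in the sense of distributions, with $u_t\in L^1_{\rm loc}(\Omega\times(0,\infty))$. The proof of \eqref{HP} applies to $u$ and a classical solution, in either order. So \eqref{HP} holds for $u$ and any solution. By \eqref{theta}, $u(\cdot+s)$ is then the solution with initial value $u(s)$, for each $s>0$. Letting $s\to0$ shows that $u$ is a solution in our sense. We make no claim about distributional solutions with no further regularity.
\end{remark}

\section{Extinction and local boundedness}\label{sec-bdd}

In this section we show that a trace inequality for the initial value in a ball makes the solution bounded in a smaller ball after a controlled time. For a nonnegative measure $\nu$ let
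$$
[\nu]:=\sup\left\{\|\phi\|_{L^p(\nu)}:\ \phi\in C_0^\infty(\R^n),\ \|\La\phi\|_p\le1\right\}.
$$
The following lemma is due to Maz'ya and Verbitsky. We include a proof in order to record the dependence on $\delta$.

\begin{lemma}[cf. \cite{MV}]\label{lem-MV}
Let $\nu$ be a finite nonnegative measure on $\R^n$ with $[\nu]\le\delta$. Then $I\nu\in L^q(\R^n)$, and there is $C_1=C_1(n,m)$ such that
\begin{equation}\label{MV}
I\big[(I\nu)^q\big]\le C_1\delta^q\,I\nu\quad\mbox{in }\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le h\in C_0^\infty(\R^n)$. Taking $\phi=\zeta(\cdot/R)Ih$ and letting $R\to\infty$, we get $\|Ih\|_{L^p(\nu)}\le\delta\|h\|_p$. For a Borel set $S$ it follows that $\int h\,I(\nu|_S)\,dx=\int_SIh\,d\nu\le\delta\,\nu(S)^{1/q}\|h\|_p$. Hence
\begin{equation}\label{test}
\int_{\R^n}\big(I(\nu|_S)\big)^q\,dx\le\delta^q\nu(S).
\end{equation}
In particular $I\nu\in L^q(\R^n)$.

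By translation it is enough to prove \eqref{MV} at $x=0$. The choice $\phi=\zeta(\cdot/s)$ gives $\nu(B_s)\le C\delta^ps^{n-2p}$. Therefore
$$
H(s):=\int_s^\infty\nu(B_\rho)\rho^{1-n}d\rho\le C\delta^ps^{2-2p},\quad\mbox{that is,}\quad s^2H(s)^{q-1}\le C\delta^q,
$$
since $(p-1)(q-1)=1$. On $B_s$ the potential of $\nu|_{\R^n\setminus B_{2s}}$ is at most $CH(s)$. So by \eqref{test},
$$
\int_{B_s}(I\nu)^q\,dx\le C\delta^q\nu(B_{2s})+Cs^nH(s)^q .
$$
Multiply by $s^{1-n}$ and integrate over $(0,\infty)$. The first term on the right contributes $C\delta^qI\nu(0)$. For the second, Fubini's theorem gives
$$
\int_0^\infty sH(s)^q\,ds=\frac q2\int_0^\infty\rho^2H(\rho)^{q-1}\nu(B_\rho)\rho^{1-n}d\rho\le C\delta^qI\nu(0).
$$
This proves \eqref{MV}.
\end{proof}

\begin{lemma}[Extinction]\label{lem-ext}
There is $\kappa=\kappa(n,m)$ with the following property. Let $\delta>0$, and let $\nu$ be a nonnegative measure with compact support in $\Omega$ and $[\nu]\le\delta$. Then $\nu\in\cX$, and the solution $v$ with initial value $\nu$ satisfies
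$$
v(t)=0\quad\mbox{and}\quad\int_0^tv^m\,d\sigma=I\nu\quad\mbox{a.e.},\qquad\forall t\ge\kappa\delta .
$$
\end{lemma}

\begin{proof}
Since $\nu=-\La I\nu$ and $I\nu\in L^q$, we have $\nu\in\cX$. By \eqref{contr} with $\Phi=1$, $\int v(t)\le\nu(\Omega)$. Hence $w(t):=\int_0^tv^m\,d\sigma\in L^q(\R^n)$. For $\phi\in C_0^\infty(\R^n)$,
\begin{equation}\label{remov}
\|\La(\phi\,\zeta(\cdot/\ve))\|_p=O(\ve^{n/p-2})\to0\quad\mbox{as }\ve\to0 .
\end{equation}
Testing \eqref{pot} with $\phi(1-\zeta(\cdot/\ve))$ therefore shows that $v(t)=\nu+\La w(t)$ in $\cD'(\R^n)$. Thus $Iv(t)+w(t)-I\nu$ is harmonic in $\R^n$. The averages of the three nonnegative functions $Iv(t)$, $w(t)$, $I\nu$ over $B_R$ tend to $0$ as $R\to\infty$, so this harmonic function vanishes. Hence
$$
P(t):=Iv(t)=I\nu-w(t)\quad\mbox{a.e.},
$$
and $P(t)$ is nonnegative and nonincreasing in $t$. We set $P(0)=I\nu$.

Suppose that $P(t)\le\theta\,I\nu$ for some $t\ge0$ and $\theta>0$. For $s>0$, \eqref{BC} gives $\frac sp\,v^m(t+s)\le P(t)-P(t+s)\le\theta\,I\nu$. Hence by \eqref{MV},
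$$
P(t+s)=Iv(t+s)\le\Big(\frac{p\theta}s\Big)^qI\big[(I\nu)^q\big]\le C_1\Big(\frac{p\theta\delta}s\Big)^qI\nu .
$$
For $s=p(2C_1)^m\theta^{1-m}\delta$ the right side equals $\frac\theta2I\nu$. We start from $t=0$, $\theta=1$ and iterate. With
$$
\kappa:=p(2C_1)^m\sum_{j=0}^\infty2^{-j(1-m)}
$$
we get $P(t)\le2^{-j}I\nu$ for all $j$ when $t\ge\kappa\delta$. So $P(t)=0$ for these $t$, which gives both assertions.
\end{proof}

\begin{prop}[Local boundedness]\label{prop-bdd}
Let $u$ be a solution and let $B=B_r(x_0)$ with $\overline B\subset\Omega$. If $[u_0|_B]\le\delta$ for some $\delta>0$, then
$$
\|u(t)\|_{L^\infty(B_{r/2}(x_0))}\le\frac{C(n,m)}{r^n}\sup_{0<\sigma\le t}\int_Bu(\sigma)\,dx\quad\forall t\ge2\kappa\delta .
$$
\end{prop}

\begin{proof}
Let $\nu=u_0|_B$ and let $v$ be as in Lemma \ref{lem-ext}. By \eqref{contr}, $v\le u$. So for $t\ge2\kappa\delta$ we have $I\nu=\int_0^{t/2}v^m\le\int_0^{t/2}u^m$. Together with \eqref{BC} this gives
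$$
z:=\int_0^tu^m\,d\sigma-I\nu\ge\int_{t/2}^tu^m\,d\sigma\ge\frac t{2p}\,u^m(t).
$$
By \eqref{pot}, $\La z=u(t)-u_0+\nu=u(t)\ge0$ in $B$. By the mean value inequality and H\"older's inequality, a.e. in $B_{r/2}(x_0)$,
$$
z\le\frac{2^n}{|B|}\int_0^t\int_Bu^m\,dx\,d\sigma\le2^n\,t\,\Big(\sup_{0<\sigma\le t}\frac1{|B|}\int_Bu(\sigma)\,dx\Big)^m .
$$
The two estimates for $z$ prove the proposition.
\end{proof}

\begin{remark}
These estimates also characterize extinction in finite time. For any $u_0\in\cX$ the extinction time $T=\inf\{t>0:u(t)=0\}\in[0,\infty]$ satisfies
$$
[u_0]\le T\le\kappa\,[u_0].
$$
The lower bound follows from \eqref{back} with $s=0$, \eqref{remov} and Fatou's lemma. The upper bound follows from Lemma \ref{lem-ext} and Theorem \ref{thm-wp}, since $u_0|_{\cA_k}\to u_0$ in $\cX$ when $[u_0]<\infty$. For earlier conditions in terms of Lebesgue and Marcinkiewicz spaces see \cite[Chapter 5]{V}.
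\end{remark}

\section{Asymptotic behavior of singular solutions}\label{sec-asym}

\subsection{Large time asymptotics}

For a solution $u$ and $\tau\in\R$ let $u^\tau(x,t):=e^{\alpha\tau}u(e^{\beta\tau}x,e^\tau t)$. Since $(m-1)\alpha+2\beta=1$, this is a solution. Its initial value is $u_0^\tau$, and
\begin{equation}\label{scal}
u^\tau(x,t)=t^{-\alpha}\,\tilde u(t^{-\beta}x,\tau+\log t),\qquad u^\tau(\cdot,1)=\tilde u(\cdot,\tau).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-L1}]
By \eqref{scal}, $\tilde u(\cdot,\tau)$ converges in $L^1_{\rm loc}(\Omega)$ as $\tau\to\infty$ if and only if $u^\tau$ converges in $\cY$, and the limits $f$ and $U$ are related by $U(x,t)=t^{-\alpha}f(t^{-\beta}x)$. The set of solutions is closed in $\cY$. So by Theorem \ref{thm-wp}, $u^\tau$ converges in $\cY$ if and only if $u_0^\tau$ converges in $\cX$, and then the limit $U_0$ is the initial value of $U$. Since $(u_0^\tau)^\sigma=u_0^{\tau+\sigma}$, $U_0$ is homogeneous.
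\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unif}]
Assume (i). By Theorem \ref{thm-L1}, $u_0^\tau$ converges in $\cX$, and hence weakly, to some $U_0$. We have $U_0\ne0$ because $f\not\equiv0$. Given $R$ and $\ve$, choose $t$ with $(2t)^p=\ve$. By \eqref{scal} there are $L$ and $\tau_0$ such that $u^\tau(t)\le L$ in $\cA_R$ for $\tau\ge\tau_0$. Then \eqref{back} for $u^\tau$, with $s=0$, gives \eqref{trace} with $K=2^pL$.

Now assume (ii). By weak convergence and \eqref{mass},
\begin{equation}\label{M}
M(R,T):=\sup_{\tau\ge0}\ \sup_{0<t\le T}\int_{\cA_R}u^\tau(t)\,dx<\infty\quad\forall R>1,\ T>0 .
\end{equation}

\emph{Step 1: upper bound.} We claim that for $R>1$ and $0<T_1<T_2$ there are $L$ and $\tau_1$ such that
\begin{equation}\label{up}
\|u^\tau(t)\|_{L^\infty(\cA_R)}\le L\quad\forall\,T_1\le t\le T_2,\ \tau\ge\tau_1 .
\end{equation}
Let $x_0\in\cA_R$, $0<r<\frac1{4R}$ and $\zeta_r=\zeta((\cdot-x_0)/r)\in C_0^\infty(\cA_{2R})$. For $\phi\in C_0^\infty(\R^n)$ the Calder\'on--Zygmund and Sobolev inequalities give
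$$
\|\phi\|_{\frac{np}{n-2p}}+\|\nabla\phi\|_{\frac{np}{n-p}}\le C\|\La\phi\|_p .
$$
By H\"older's inequality, $\|\La(\zeta_r\phi)\|_p+r^{-2}\|\zeta_r\phi\|_p\le C\|\La\phi\|_p$. Applying \eqref{trace} in $\cA_{2R}$ to $\zeta_r\phi$, we obtain
$$
\big[u_0^\tau|_{B_r(x_0)}\big]^p\le C(n,m)\,(\ve+Kr^{2p})\quad\forall\tau\ge\tau_0 .
$$
Choose first $\ve$ and then $r$ so that the right side is at most $(T_1/2\kappa)^p$. These choices do not depend on $x_0$. Then \eqref{up} follows from Proposition \ref{prop-bdd} and \eqref{M}.

\emph{Step 2: convergence in $\cX$.} Let $\tau_k\to\infty$. By \eqref{up} and a diagonal argument we may assume, after passing to a subsequence, that for each integer $j\ge2$ the functions $h_{j,k}:=\chi_{\cA_j}u^{\tau_k}(1/j)$ converge weakly$^*$ in $L^\infty$ as $k\to\infty$. Then $Ih_{j,k}$ converges pointwise and boundedly, hence in $L^q(\cA_j)$. Since $h_{j,k}=-\La Ih_{j,k}$, the sequence $\{u^{\tau_k}(1/j)\}_k$ is Cauchy for $\|\cdot\|_{*,R}$ if $j\ge R$. By \eqref{pot},
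$$
\|u_0^\tau-u^\tau(1/j)\|_{*,R}\le M(R,1)^m/j\quad\forall\tau\ge0 .
$$
Since $j$ is arbitrary, $\{u_0^{\tau_k}\}$ is a Cauchy sequence in $\cX$. By Theorem \ref{thm-wp} it converges in $\cX$, and the limit must be $U_0$. As the original sequence was arbitrary, $u_0^\tau\to U_0$ in $\cX$. Hence $U_0$ is homogeneous and $u^\tau\to U$ in $\cY$, where $U(x,t)=t^{-\alpha}f(t^{-\beta}x)$ and $f$ is the profile of $U_0$. Moreover $f\not\equiv0$ because $U_0\ne0$.

\emph{Step 3: lower bound and regularity.} As in \cite{Hs2}, positivity will come from the elliptic weak Harnack inequality. Let $R$ be so large that $\int_{\cA_R}U^m(t)>0$ for all $\frac12\le t\le2$. Let $t$ be in this interval, let $\tau$ be large, and put $z=(u^\tau)^m(t)$. By Steps 1 and 2 and Lemma \ref{lem-BC},
$$
0\le z\le L^m,\quad\La z\le2pL^{1-m}z\quad\mbox{in }\cA_{2R},\qquad\int_{\cA_R}z\,dx\ge c>0,
$$
with $L$ and $c$ independent of $t$ and $\tau$. The first two properties are inherited by the mollifications $z_\ve$ of $z$ on compact subsets of $\cA_{2R}$. Testing with $(L^m-z_\ve)\eta_R^2$ gives $\|\nabla z\|_{L^2(\cA_R)}\le C$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\int_{B_{2\rho}(x)}z_\ve\le C\rho^n\inf_{B_\rho(x)}z_\ve$ whenever $\overline{B_{4\rho}(x)}\subset\cA_{2R}$ and $\ve$ is small. Since $\cA_R$ is connected, a chain of such balls yields $z\ge c'>0$ a.e. in $\cA_R$.

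Thus for large $\tau$, $u^\tau$ is a weak solution of $u_t=\operatorname{div}(mu^{m-1}\nabla u)$ in $\cA_R\times(\frac12,2)$ which has a square integrable gradient and lies between two positive constants independent of $\tau$. By the interior H\"older and Schauder estimates \cite{LSU}, $u^\tau$ is smooth there, and each of its derivatives is bounded on compact subsets uniformly in $\tau$. Since $R$ can be arbitrarily large and $\tilde u(\cdot,\tau)=u^\tau(1)\to f$ in $L^1_{\rm loc}(\Omega)$, the Arzel\`a--Ascoli theorem gives (i) and the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-weak}]
Weak convergence is necessary by Theorem \ref{thm-L1}. Assume that it holds. By Theorem \ref{thm-unif} it remains to check \eqref{trace}. Let $\phi\in C_0^\infty(\cA_R)$ and let $\tau$ be large.

If \eqref{Ls} holds, then $u_0^\tau$ is bounded in $L^s(\cA_R)$. Hence $\int|\phi|^pu_0^\tau\le C\|\phi\|_{ps'}^p$, where $s'=\frac s{s-1}$, and $s>\frac n{2p}$ means that $ps'<\frac{np}{n-2p}$. If $u_0$ is radial, then
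$$
\int|\phi|^pu_0^\tau\,dx\le C\,\|u_0^\tau\|_{L^1(\cA_R)}\,\sup_{\rho>0}\int_{S^{n-1}}|\phi(\rho\omega)|^p\,d\omega\le C\|\nabla\phi\|_p^p .
$$
The space $W_0^{2,p}(\cA_R)$, with the equivalent norm $\|\La\phi\|_p$, embeds compactly in $L^{ps'}(\cA_R)$ and in $W_0^{1,p}(\cA_R)$. So in both cases \eqref{trace} follows from Ehrling's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-weight}]
We use a weight with two different powers, as in \cite{Hs2}. Let $U_0=A|x|^{-\gamma}$, $\Phi=(|y|^\mu+|y|^{n-2})^{-1}$ and $\ld=e^{\beta\tau}\le1$. By \eqref{contr} and \eqref{scal},
\begin{align*}
\int|\tilde u(\cdot,\tau)-f_A|\,\Phi\,dy&\le\int|u_0^\tau-U_0|\,\Phi\,dy\\
&=\ld^{\gamma-n+\mu}\int\frac{|u_0-U_0|}{|x|^\mu+\ld^{\mu+2-n}|x|^{n-2}}\,dx .
\end{align*}
The last integral is finite for $\ld=1$ since $\gamma>2$. It tends to $0$ as $\ld\to0$ by dominated convergence, and $\gamma-n+\mu\ge0$. In particular $u_0^\tau\to U_0$ in $L^1_{\rm loc}(\Omega)$, so Corollary \ref{cor-weak} gives locally uniform convergence. We also get convergence in $L^1(B_R;|y|^{-\mu}dy)$ for every $R$. Finally $\tilde u\le f_{A_2}$ by \eqref{contr}, and $f_A+f_{A_2}$ is integrable at infinity by \eqref{fA}, since $\frac{n-2}m>n$. This gives convergence on all of $\R^n$.
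\end{proof}

\subsection{Sharpness of the criteria}

\begin{proof}[Proof of Proposition \ref{prop-ex}]
Let $U_0=A|x|^{-\gamma}$ and $\ld=e^{\beta\tau}$.

(a) By subdividing a Whitney decomposition, write $\Omega$ as a locally finite union of closed cubes $Q_j$, $j\ge1$, with disjoint interiors, centers $x_j$, and $\operatorname{diam}Q_j\le\frac12\min(|x_j|,|x_j|^2)$. Choose $r_j>0$ such that
$$
B_{2r_j}(x_j)\subset Q_j,\qquad(r_j/|x_j|)^{n-2p}\le2^{-j},
$$
and choose $0\le b_j\in C_0^\infty(B_{r_j}(x_j))$ with $\int b_j=\int_{Q_j}U_0$. Let $u_0=\frac12(U_0+\sum_jb_j)$. Then $u_0^\tau$ and $U_0$ have the same integral over each cube $\ld^{-1}Q_j$. Those cubes which meet a fixed compact subset of $\Omega$ have diameter $O(\ld)$. Hence $u_0^\tau\to U_0$ weakly.

Let $J_\ld=\{j:\ld<|x_j|<2\ld\}$ and
$$
\phi_\ld(y)=\sum_{j\in J_\ld}\zeta\Big(\frac{\ld y-x_j}{r_j}\Big).
$$
Then $\phi_\ld\in C_0^\infty(\cA_4)$ and $0\le\phi_\ld\le1$. Since $\min J_\ld\to\infty$ as $\ld\to0$,
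$$
\|\La\phi_\ld\|_p^p+\|\phi_\ld\|_1\le C\sum_{j\in J_\ld}2^{-j}\to0 .
$$
On the other hand,
$$
\int\phi_\ld\,(u_0^\tau-U_0)=\frac12\sum_{j\in J_\ld}\int_{\ld^{-1}Q_j}U_0-\frac12\int\phi_\ld U_0\ \longrightarrow\ \frac12\int_{B_2\setminus B_1}U_0>0 .
$$
By \eqref{dual}, $u_0^\tau$ does not converge in $\cX$ to $U_0$, which is its only possible limit. So (a) follows from Theorem \ref{thm-L1}.

(b) Let $e$ be a unit vector. For $j\ge1$ choose $0<\ve_j<\frac18$ with $\ve_j^{n-2p}\le4^{-j^2}$, and $0\le b_j\in C_0^\infty(B_{2^{-j}\ve_j}(2^{-j}e))$ with $\int b_j=2^{-j^2}$. Let $u_0=U_0+\sum_jb_j$. Then $u_0-U_0\in L^1(|x|^{-\mu}dx)$ for every $\mu$. Taking $\mu>n-\gamma$ shows that $u_0^\tau\to U_0$ in $L^1_{\rm loc}(\Omega)$. By Theorem \ref{thm-L1}, $\tilde u(\cdot,\tau)\to f_A$ in $L^1_{\rm loc}(\Omega)$.

Now take $\ld=2^{-j}$ and $\phi=\zeta((\cdot-e)/\ve_j)\in C_0^\infty(\cA_2)$ in \eqref{trace}. The left side is at least $2^{-j(\gamma-n)-j^2}$, and the right side is at most $C(\ve+K)4^{-j^2}$. So \eqref{trace} fails for large $j$, whatever the value of $K$. The profile $f_A$ is continuous and positive, by Theorem \ref{thm-unif} applied to the initial value $U_0$. By the same theorem the convergence of $\tilde u(\cdot,\tau)$ to $f_A$ is not locally uniform.
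\end{proof}

\end{document}
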